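# A topological proof of Ohno's Euler characteristic formula for logarithmic minimal degenerations of surfaces, with applications to abelian fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, Ohno's Euler characteristic formula for logarithmic minimal degenerations of surfaces is proved by summing the Euler numbers of Milnor fibres. Each of these either vanishes or is read off from an unramified covering, so no Riemann–Roch theorem is needed. As applications, we give short proofs of his list of singularities in the abelian or hyperelliptic case and of his bound for the number of singular fibres of abelian fibred Calabi–Yau threefolds.

**Contents**

1. Introduction
2. The Euler characteristic formula
3. Anticanonical pairs with Euler number zero
4. Degenerations of abelian or hyperelliptic surfaces
5. The number of singular fibres of abelian fibred Calabi–Yau threefolds

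## 1. Introduction

Kodaira's list of degenerate elliptic curves [Kod] has a counterpart for semistable degenerations of K3 surfaces, due to Kulikov [Ku]. Crauder and Morrison [CM] treated non-semistable degenerations without triple points. For the general case, Ohno [Oh] worked with log minimal models, and his main theorem expresses the Euler number of the general fibre through such a model. Our purpose is to give a simpler proof of that theorem.

**Definition 1.1.** Let $f:X\to\mathcal D$ be a projective morphism with connected fibres from a normal $\mathbf Q$-factorial complex threefold onto the unit disk. Assume that $X_t:=f^*(t)$ is smooth for $t\ne0$. Write
$$f^*(0)=\sum_i m_i\Theta_i,\qquad \Theta:=\sum_i\Theta_i,\qquad \Delta_i:=\mathrm{Diff}_{\Theta_i}(\Theta-\Theta_i).$$
We call $f$ a *projective log minimal degeneration* if $(X,\Theta)$ is divisorially log terminal (dlt) and $K_X+\Theta$ is $f$-nef. It is of *type III* if three components of $\Theta$ have a common point, and of *type II* if $\Theta$ is reducible without such a triple point.

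**Definition 1.2.** Let $\mathbf Z/r$ act on $\mathbf C^3$ with weights $(a,b,c)$, freely in codimension one. The quotient of the germ $(\mathbf C^3,\{z=0\})$ is said to be of type $V_1(r;a,b,c)$, and that of $(\mathbf C^3,\{xy=0\})$ of type $V_2(r;a,b,c)$. We allow $r=1$.

As in [Oh], we take for granted the following general facts. They hold for any three-dimensional dlt pair $(X,\Theta)$ with reduced boundary whose components are $\mathbf Q$-Cartier.

**(a)** Each $(X,\Theta_i)$ is purely log terminal (plt). The plt property passes to finite covers which are étale in codimension one. The reduced boundary of a plt pair is normal, and is klt with its different ([KM], 2.39, 5.20, 5.50, 5.51).

**(b)** At most three components pass through a point. At a triple point, $(X,\Theta)$ is simple normal crossing (snc). At a point on exactly two components, it is of type $V_2(r;a,b,1)$ with $(r,a,b)=1$ ([Co], Theorem 16.15).

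The main theorem is the following. The local invariant $\delta_p$ is recalled in Definition 2.1.

**Theorem 1.1** ([Oh], Theorem 1.1). *Let $f:X\to\mathcal D$ be a projective log minimal degeneration of surfaces with $K_X+\Theta$ Cartier. For $t\neq0$ we have*
$$e(X_t)=\sum_i m_i\Big(e_{\rm orb}(\Theta_i\setminus\Delta_i)+\sum_{p\in\Theta_i\setminus\Delta_i}\delta_p(X,\Theta_i)\Big).$$

Ohno assumes that $X_t$ has Kodaira dimension zero. Our proof uses neither this nor the nefness of $K_X+\Theta$.

**Corollary 1.1.** *If moreover $e(X_t)=0$, then $e_{\rm orb}(\Theta_i\setminus\Delta_i)=0$ for all $i$, and every point of $\Theta_i\setminus\Delta_i$ is of type $V_1(r;a,-a,1)$ with $(r,a)=1$.*

The two applications made in [Oh] also admit short proofs.

**Theorem 1.2** (cf. [Oh], Theorem 1.2). *Let $f$ be a projective log minimal degeneration of abelian or hyperelliptic surfaces, with $K_X+\Theta$ not necessarily Cartier. Every non-snc point of $(X,\Theta)$ is of type $V_2(r;a,b,1)$ or $V_1(n;a,b,1)$. Moreover:*

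1. *In type II, we have $r,n\in\{2,3,4,6\}$, and the dual graph of $\Theta$ is a chain or a cycle.*
2. *In type III, we have $r=2$, and the points of type $V_1$ are $V_1(2;1,0,1)$ or $V_1(n;a,-a,1)$ with $n\in\{2,3,4,6\}$ and $(n,a)=1$. In particular, $X$ has canonical quotient singularities.*

Thus the non-cyclic groups allowed in Ohno's list do not occur. His statement has a supplement on an auxiliary contraction $X\to X^s$ in type II, which he uses to prove the next theorem. We neither use nor reprove that supplement.

**Theorem 1.3** ([Oh], Theorem 1.3). *Let $X$ be a normal projective threefold with canonical singularities and $K_X\equiv0$. Let $f:X\to\mathbf P^1$ be a morphism whose geometric generic fibre is an abelian surface. Then the number of singular fibres of $f$ is bounded by an absolute constant.*

**Remark 1.1.** (1) The only earlier proof of Theorem 1.1 known to us is Ohno's. It extends the Crauder–Morrison formula for $\chi(\mathcal O_{X_0})$ to singular threefolds, using Reid's Riemann–Roch theorem and $\mathbf Q$-smoothings to find the correction terms. It then passes to Euler numbers through the structure of the curves $\Delta_i$, identities between triple intersection numbers, and Noether's formula. Here Lemma 2.2 replaces all these steps. It also explains the six values of $\delta_p$ tabulated in [Oh] by a single expression, (2.2) below.

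(2) The ideas we apply are classical. Summing Euler numbers of Milnor fibres is A'Campo's method [AC], which Martín-Morales [MM] extended to abelian quotient singularities. Moraga and Zúñiga [MZ] use it for degenerations of del Pezzo surfaces. Computing a Milnor fibre on the index one cover is familiar for $\mathbf Q$-Gorenstein smoothings; see [LW] and the Noether formula in [HP]. Our observation is that the same computation, made along a multiple component, produces exactly Ohno's invariant.

(3) For Theorem 1.2 we follow Ohno in applying Corollary 1.1 to an index one cover. A base change then replaces his classification of log surfaces and his generalized local fundamental groups.

(4) For Theorem 1.3 we keep his use of Zarhin's trick and of the Satake compactification, the latter following Faltings [Fa]. We avoid having to bound the degree of a base change. Comparisons with Néron models close to Lemma 5.1 appear in [HN] and [Kol]. Much broader boundedness results are proved, by longer arguments, in [EFGMS].

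Section 2 contains the whole proof of Theorem 1.1 and Corollary 1.1. In §3 we prove a lemma on surfaces, from which Theorem 1.2 is deduced in §4. Section 5 proves Theorem 1.3 and is independent of the others.

**Notation and Conventions.** We work over $\mathbf C$ and follow [KM] for singularities of pairs. The topological Euler number is denoted by $e$. For a surface $S$ with quotient singularities, $o_p(S)$ is the order of the local fundamental group at $p$, and
$$e_{\rm orb}(S):=e(S)-\sum_{p\in S}\Big(1-\frac1{o_p(S)}\Big).$$
A smooth point counts as a Du Val point of type $A_0$. The *Milnor number* of $A_\mu$, $D_\mu$ or $E_\mu$ is $\mu$.

## 2. The Euler characteristic formula

For $p\in\Theta$, the Milnor fibre of $f$ is
$$F_p:=\{x: \rho(x)<\varepsilon,\ f(x)=t\},\qquad 0<|t|\ll\varepsilon\ll1.$$
Here $\rho\geq0$ is any real analytic function near $p$ vanishing only at $p$. We use two standard topological facts.

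**(c)** Partition $\Theta$ into finitely many locally closed subvarieties $Z$ on which $e(F_p)$ is constant, and choose points $p_Z\in Z$. Then
$$e(X_t)=\sum_Z e(Z)\,e(F_{p_Z}).$$
Indeed, the complex of nearby cycles is constructible, its stalks compute $H^*(F_p)$, and by properness its hypercohomology is $H^*(X_t)$ ([Di], §§4.1–4.2).

**(d)** The Milnor fibre of any smoothing of a Du Val point with Milnor number $\mu$ is homotopy equivalent to a bouquet of $\mu$ two-spheres ([Mil], [Lo]). Its Euler number is therefore $1+\mu$.

Throughout this section $K_X+\Theta$ is Cartier. Suppose that $p$ lies on only one component $S$ of $\Theta$, of multiplicity $m$. Let $r=r_p$ be the index of $K_X$ at $p$. Let $\pi:(\tilde X,\tilde p)\to(X,p)$ be the index one cover, which is étale in codimension one with group $\mathbf Z/r$. Put $\tilde S:=\pi^{-1}(S)$.

**Lemma 2.1.** *The germs $\tilde S$ and $S$ are Du Val, and $f\circ\pi=g^m$ for a local equation $g$ of $\tilde S$. The group $\mathbf Z/r$ acts freely outside $\tilde p$, and the germs $X$ and $S$ are smooth outside $p$.*

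*Proof.* Since $S\sim-K_X$ near $p$, both $K_{\tilde X}$ and $\tilde S=\pi^*S$ are Cartier. So $f\circ\pi$ is a unit times $g^m$, and we absorb the unit into $g$. By (a), $\tilde S$ is normal and klt. It is also Gorenstein, hence Du Val. In particular $\tilde S$, and with it $\tilde X$, is smooth along $\tilde S\setminus\{\tilde p\}$.

Over the smooth set $X\setminus S$, the cover is étale by purity. So if the action were not free on a punctured neighbourhood of $\tilde p$, some $\sigma\ne1$ would fix a curve in $\tilde S$ pointwise. Pull back a generator of $\mathcal O_X(K_X+S)$ and take its residue. This is an invariant nowhere vanishing two-form on $\tilde S\setminus\{\tilde p\}$. At a general point of the fixed curve, $\sigma$ therefore acts on the tangent plane of $\tilde S$ with an eigenvalue $1$ and with determinant $1$. Being of finite order, $\sigma$ is the identity on $\tilde S$. This is impossible, since $\pi$ is étale in codimension one.

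Thus the action is free outside $\tilde p$, which gives the smoothness assertion. The two-form descends, so the klt germ $S$ is Gorenstein, hence Du Val. ∎

Let $\mu_p$ denote the Milnor number of $(\tilde S,\tilde p)$.

**Lemma 2.2.** *If $p$ lies on only one component, of multiplicity $m$, then*
$$e(F_p)=m\,\frac{1+\mu_p}{r_p}.$$
*If $p$ lies on two or more components, then $(X,\Theta)$ is snc at $p$ and $e(F_p)=0$.*

*Proof.* In the first case, use $\rho\circ\pi$ to define Milnor fibres on $\tilde X$. Then $\pi^{-1}(F_p)=\{g^m=t\}$ is the disjoint union of the $m$ sets $\{g=\tau\}$ with $\tau^m=t$. Each is a Milnor fibre of the smoothing $g$ of $\tilde S$. By (d), $e(\pi^{-1}(F_p))=m(1+\mu_p)$. By Lemma 2.1, $\pi^{-1}(F_p)\to F_p$ is an unramified covering of degree $r_p$, and the formula follows.

For the second case we use (b). At a point of type $V_2(r;a,b,1)$, the generator $\frac{dx}x\wedge\frac{dy}y\wedge dz$ of the log canonical sheaf upstairs has weight $1$. As $K_X+\Theta$ is Cartier, $r=1$. Hence at every double or triple point, the pair is snc and $f$ is a monomial involving at least two coordinates. Then $F_p$ carries a circle action without fixed points, so $e(F_p)=0$. ∎

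**Definition 2.1** ([Oh], §2). In the situation of Lemma 2.1, put
$$\delta_p(X,S):=e_p(S)-\frac1{o_p(S)}-c_p(X,S).$$
Here $e_p(S)$ is the Euler number of the fibre over $p$ of the minimal resolution of $S$, that is, one plus the Milnor number of $S$. The number $c_p=c_p(X,S)$ is $0$ if $r=1$. For $r\ge2$, it is defined by the fourth column of Table I, whose rows are the cyclic coverings between Du Val points unramified outside the point ([Re], §4).

**Table I**

| $\tilde S$ | $S$ | $r$ | $c_p$ | $e_p(S)$ | $e_p(S)-c_p$ |
|---|---|---|---|---|---|
| $A_{n-1}$ | $A_{rn-1}$ | $r$ | $n(r-1/r)$ | $rn$ | $n/r$ |
| $A_{2n-2}$ | $D_{2n+1}$ | $4$ | $3(2n+3)/4$ | $2n+2$ | $(2n-1)/4$ |
| $A_{2n-1}$ | $D_{n+2}$ | $2$ | $3$ | $n+3$ | $2n/2$ |
| $D_4$ | $E_6$ | $3$ | $16/3$ | $7$ | $5/3$ |
| $D_{n+1}$ | $D_{2n}$ | $2$ | $3n/2$ | $2n+1$ | $(n+2)/2$ |
| $E_6$ | $E_7$ | $2$ | $9/2$ | $8$ | $7/2$ |

*Proof of Theorem 1.1.* By Lemmas 2.1 and 2.2, $(X,\Theta)$ is snc outside finitely many points, each lying on only one component. So $\Delta_i$ is the reduced curve in which $\Theta_i$ meets the other components. By Lemma 2.2, the function $e(F_p)$ vanishes on $\Delta_i$ and equals $m_i$ at all but finitely many points of $\Theta_i\setminus\Delta_i$. Hence (c) gives
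$$e(X_t)=\sum_i m_i\Big(e(\Theta_i\setminus\Delta_i)+\sum_{p\in\Theta_i\setminus\Delta_i}\Big(\frac{1+\mu_p}{r_p}-1\Big)\Big).\tag{2.1}$$
It remains to translate this into Ohno's notation. In every row of Table I, the last entry is $(1+\mu_p)/r_p$. The equality $e_p(S)-c_p=(1+\mu_p)/r_p$ also holds when $r_p=1$. Therefore
$$\delta_p(X,S)=\frac{1+\mu_p}{r_p}-\frac1{o_p(S)}.\tag{2.2}$$
Substituting (2.2) into (2.1) and using the definition of $e_{\rm orb}$, we obtain the theorem. ∎

*Proof of Corollary 1.1.* As in [Oh], we use Miyaoka's inequality ([Miy], Theorem 1.1; [Me], Theorem 10.14). For a projective surface $S$ with Du Val singularities and a reduced normal crossing curve $\Delta$ in its smooth locus, it gives $e_{\rm orb}(S\setminus\Delta)\ge0$ whenever $K_S+\Delta$ is nef. By adjunction, this applies to each $(\Theta_i,\Delta_i)$.

Lemma 2.1 gives $o_p(S)=r_p\,o_{\tilde p}(\tilde S)\ge r_p$, so (2.2) gives $\delta_p\ge\mu_p/r_p\geq 0$. All terms in Theorem 1.1 are thus nonnegative, so they all vanish. In particular $\mu_p=0$, and $\tilde S$ and $\tilde X$ are smooth.

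Diagonalize the action so that $\tilde S=\{z=0\}$. The invariant two-form on $\tilde S$ forces the weights to be $(a,-a,c)$. They are prime to $r$ by freeness, and a change of generator makes $c=1$. ∎

**Remark 2.1.** In this section, $\mathbf Q$-factoriality served only to make the $\Theta_i$ $\mathbf Q$-Cartier. Connectedness of the fibres was not used.

## 3. Anticanonical pairs with Euler number zero

In this section $\zeta$ stands for a root of unity of order $1,2,3,4$ or $6$.

**Lemma 3.1.** *Let $W$ be a smooth projective surface and $D\neq0$ a reduced normal crossing curve with $K_W+D\sim0$ and $e(W\setminus D)=0$. Let $\gamma$ be an automorphism of $(W,D)$ of finite order fixing a point $q\notin D$.*

1. *If $D$ is smooth, it has at most two components, and the eigenvalues of $\gamma$ on $T_qW$ are $(\zeta,\pm1)$.*
2. *If $D$ is singular, it is a cycle of rational curves, and the eigenvalues are $(\zeta,\zeta^{-1})$ or $(1,-1)$.*

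*Proof.* The surface $W$ is birationally ruled. By adjunction, each connected component of $D$ is an elliptic curve or a cycle of rational curves.

(1) Here $e(W)=e(D)=0$, so $W$ is irrational. Its ruling has an elliptic base $E$, since the components of $D$ dominate the base. As $e(W)=0$, the ruling is a $\mathbf P^1$-bundle, and $D\to E$ is étale of degree two. Now $\gamma$ induces an automorphism of $E$ with a fixed point, which gives the eigenvalue $\zeta$. On the fibre $\mathbf C^*$ of $W\setminus D$ through $q=1$, it acts by $u\mapsto u^{\pm1}$.

(2) The fibres of a ruling are trees, so an irrational ruled surface contains no cycle of rational curves. Thus $W$ is rational, and $D$ is connected because $H^1(\mathcal O_W(-D))=H^1(K_W)=0$.

After blowing up nodes of $D$, such a pair is obtained from a toric pair by some number $k$ of blow-ups at smooth points of the boundary ([GHK], Proposition 1.3). We have $k=e(W\setminus D)=0$, so $W\setminus D\simeq(\mathbf C^*)^2$ (see also [Fr], Lemma 2.7). With $q$ as origin, $\gamma$ is an element of finite order of $GL_2(\mathbf Z)$, and its eigenvalues are as stated. ∎

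## 4. Degenerations of abelian or hyperelliptic surfaces

Let $f$ be as in Theorem 1.2. Since $12K_{X_t}\sim0$, after shrinking $\mathcal D$ the divisor $12(K_X+\Theta)$ is linearly equivalent to one supported on $\Theta$. By nefness and Zariski's lemma, the latter is a rational multiple of $f^*(0)$. So $I(K_X+\Theta)\sim0$ for a smallest $I>0$.

Let $X'\to X$ be the associated cyclic cover and $\Theta'$ the preimage of $\Theta$. The cover is étale over the smooth locus, and $K_{X'}+\Theta'\sim0$. The pair $(X',\Theta')$ is dlt. Indeed, it is snc over the snc locus of $(X,\Theta)$, and divisors centred elsewhere have positive log discrepancy by the ramification formula ([KM], proof of 5.20).

By (a), the preimage of each $\Theta_i$ is normal. Its components are therefore disjoint, hence $\mathbf Q$-Cartier. The general fibre of $X'$ is étale over $X_t$, so it has Euler number zero. By Remark 2.1, Lemma 2.2 and Corollary 1.1 apply to $X'$.

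Choose a common multiple $N$ of the $m_i$. Let $Y$ be the normalization of the base change of $X'$ by $t=s^N$, and put $Y_0:=\{s=0\}$, a reduced divisor. The group $\Gamma:=\mathbf Z/I\times\mathbf Z/N$ acts on $Y$ with quotient $X$, freely outside $Y_0$. The ramification formula gives $K_Y+Y_0\sim0$.

Let $V$ be a component of $Y_0$ and $C$ its intersection with the other components. Let $W\to V$ be the minimal resolution and $D$ the reduced preimage of $C$.

**Lemma 4.1.** *Both $Y$ and $V$ are smooth along $V\setminus C$. The curve $D$ has normal crossings, with nodes only over triple points of $\Theta$ and over every triple point in the image of $V$. Moreover, $K_W+D\sim0$ and $e(W\setminus D)=0$.*

*Proof.* Let $\Theta'_j$ be the image of $V$ in $X'$. By Corollary 1.1, a point of $\Theta_j'\setminus\Delta_j'$ is of type $V_1(r;a,-a,1)$, with $t=z^m$ on $\mathbf C^3$. The normalization of $\{s^N=z^m\}$ consists of the $m$ smooth sheets
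$$z=\epsilon s^{N/m},\qquad \epsilon^m=1,$$
each with coordinates $(x,y,s)$. The group $\mathbf Z/r$ permutes these sheets freely. So $Y$ is smooth over this point, and $V\to\Theta'_j$ is locally the quotient map $\mathbf C^2\to\mathbf C^2/(\mathbf Z/r)$. Counting preimages, we get
$$e(V\setminus C)=\deg(V/\Theta'_j)\cdot e_{\rm orb}(\Theta'_j\setminus\Delta'_j)=0.$$

Along $\Delta'_j$, the pair $(X',\Theta')$ is snc and $t$ is a monomial, so $(Y,Y_0)$ is toroidal over it. Thus $V$ and $C$ are smooth over double points. Over triple points, $(V,C)$ is a toric surface germ with its full boundary. Toric adjunction and toric resolution give the remaining assertions. ∎

*Proof of Theorem 1.2.* In types II and III we have $D\ne0$, so Lemma 3.1 applies to every $(W,D)$.

In type II, every $D$ is smooth. Each $\Theta_i$ then contains at most two double curves, so the dual graph is a chain or a cycle.

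If $\Theta_i$ contains a triple point, then $D$ is a cycle for every $V$ over $\Theta_i$, so every double curve on $\Theta_i$ contains a triple point. Since $\Theta$ is connected, in type III this holds for all components and all double curves.

Let $p$ lie on only one component, and let $q\in V\setminus C$ lie over $p$. Diagonalize the stabilizer $\Gamma_q$ in coordinates $(x,y,s)$. An element acting trivially on $s$ fixes the $s$-axis, and is trivial because $\Gamma$ acts freely outside $Y_0$. Hence $\Gamma_q$ is cyclic and acts faithfully on $s$.

Let $k$ and $n$ be the orders of the kernel and the image of $\Gamma_q\to GL(T_qV)$. Dividing by the kernel replaces $s$ by $z=s^k$. So $p$ is of type $V_1(n;a,b,1)$, where $(a,b)$ are the weights on $T_qV$. Lemma 3.1 now gives exactly the stated possibilities in types II and III.

The other points are described by (b). On a double curve $R$ through a point of type $V_2(r;a,b,1)$, the function $z^r$ is a local coordinate, while the residue of $\frac{dx}x\wedge\frac{dy}y\wedge dz$ is $dz$. If $R$ contains $\tau$ triple points, adjunction therefore reads
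$$0=(K_X+\Theta)\cdot R=2g(R)-2+\tau+\sum\Big(1-\frac1r\Big),$$
where the sum runs over the points of $R$ with $r>1$. Suppose there is such a point. For $\tau=0$, the orders are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. For $\tau>0$, they are $(2,2)$.

Finally, the quotients occurring in type III are $\frac1n(a,-a,1)$ and $\frac12(1,0,1)$, which are canonical. ∎

## 5. The number of singular fibres of abelian fibred Calabi–Yau threefolds

Let $f:X\to B=\mathbf P^1$ be as in Theorem 1.3. Its generic fibre is a torsor under an abelian surface $A$ over $\mathbf C(B)$. Fix a nonzero regular two-form $\theta$ on $A$, and regard it also as a form on the torsor. The divisor of $\theta$ as a rational section of $K_{X/B}$ is vertical and numerically equivalent to $-f^*K_B$. By Zariski's lemma, it equals
$$f^*\Big(\sum_p a_p\,p\Big),\qquad a_p\in\mathbf Q,\quad \sum_p a_p=2.$$

We use the basic properties of Néron models from [BLR], Chapter 7. Let $b_p$ be the order of $\theta$ at $p$ as an invariant form on the Néron model of $A$. Make a base change with ramification index $\ell$ after which the reduction is semi-abelian, and write $\ell b'_p$ for the order of $\theta$ on the new Néron model. The number $b'_p$ is independent of this choice, and $h:=\sum b'_p$ is the stable height of $A$.

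The integer $\ell(b_p-b'_p)\ge0$ is the vanishing order of the Jacobian of the base change morphism between the two Néron models. If it is zero, that morphism is étale, and the reduction at $p$ was already semi-abelian. We may take $\ell\le12$, since a quasi-unipotent element of $GL_4(\mathbf Z)$ has a unipotent power of exponent at most $12$. Thus
$$b_p-b'_p\ge\tfrac1{12}\quad\text{if the reduction at $p$ is not semi-abelian.}\tag{5.1}$$

**Lemma 5.1.** *If $X_p$ has a component of multiplicity $m$, then $a_p\ge b'_p+1-1/m$. If $m=1$, then $a_p\ge b_p$.*

*Proof.* Work over the completed local ring at $p$, with parameter $t$. At a general point of the component we have $t=z^m$, and $\theta$ is a unit times $z^{ma_p+1-m}\,dx\wedge dy$. Make the base change $t=s^\ell$ with $m\mid\ell$, and normalize. The family becomes smooth over this point, and $\theta$ has order $\ell(a_p-1+1/m)$ along its special fibre there.

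A section through such a smooth point trivializes the torsor. By the Néron mapping property, the smooth locus then maps to the Néron model, and a generating invariant form pulls back to a regular form. So $\ell(a_p-1+1/m)$ is at least the order of $\theta$ on the Néron model. Take $\ell$ sufficiently divisible for the first assertion, and $\ell=1$ for the second. ∎

**Lemma 5.2.** *If $X_p$ is reduced and $A$ has good reduction at $p$, then $X_p$ is smooth.*

*Proof.* Over an étale neighbourhood of $p$, a section gives a birational map $\phi$ from $X$ to an abelian scheme $\mathcal A$. The fibres of $\mathcal A$ contain no rational curves, while a resolution of canonical singularities has rationally chain connected fibres [HM]. Hence $\phi$ is a morphism.

The exceptional divisor $K_X-\phi^*K_{\mathcal A}$ is numerically $\phi$-trivial, so it is zero by the negativity lemma. As $\mathcal A$ is smooth, $\phi$ has no exceptional divisor and is an isomorphism. ∎

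**Lemma 5.3.** *There is an absolute constant $k>0$ such that the number of points where $A$ has bad semi-abelian reduction is at most $8kh$. In particular, $h\ge0$.*

*Proof.* By Zarhin's trick [Za], $Z:=(A\times A^\vee)^4$ has a principal polarization. It is isogenous to $A^8$, so it has the same reduction types as $A$ and stable height $8h$.

The Hodge bundle is ample on the Satake compactification. So there is a weight $k$ for which the Siegel cusp forms of degree $16$ have no common zero on the Siegel space. Choose one that does not vanish at $Z$. It defines a nonzero rational section of the $k$-th power of the Hodge bundle of $Z$. On $B$, or on any finite cover of $B$, this section is regular at points of semi-abelian reduction and vanishes there if the reduction is bad ([FC], Chapter V, §2).

Take a cover of $B$, of any degree $d$, over which $Z$ is everywhere semi-abelian. There we obtain a regular section of a line bundle of degree $8khd$. It has at least $d$ zeros, counted with multiplicity, over each point in question. Dividing by $d$ proves the lemma. ∎

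*Proof of Theorem 1.3.* Lemma 5.1 gives $a_p-b'_p\ge0$ for all $p$. Together with (5.1), it gives $a_p-b'_p\ge1/12$ whenever $X_p$ is non-reduced or the reduction of $A$ is not semi-abelian. Since
$$\sum_p(a_p-b'_p)=2-h\le2,$$
there are at most $24$ such points, and $h\le2$. By Lemma 5.2, every other singular fibre lies over a point of bad semi-abelian reduction. By Lemma 5.3, $f$ has at most $24+16k$ singular fibres. ∎
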